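\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Analysis of the Unconstrained Inverse Problem of Photolithography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the phase-field approximation of optimal mask design introduced by Rondi and Santosa. Its convergence was known when critical values of the light intensity are kept away from the exposure threshold, by a constraint or by an extra penalty. We use neither. For any Hopkins model with bounded pupil and source, and under mild conditions on the approximation, we identify the $\Gamma$-limit on the class of all masks for every threshold outside a set of Hausdorff dimension zero. For coherent light and a real kernel, the exceptional set is countable and the limit is explicit. An example shows that at an exceptional threshold the minimum values may fail to converge to the optimal cost. A one-sided smoothing of the threshold removes all exceptions.
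\end{abstract}

\section{Introduction}

In photolithography a circuit is printed by projecting light through a mask onto a photosensitive layer. The layer records the set where the intensity exceeds a threshold $h$. Because of diffraction, this exposed pattern differs from the mask, and one looks for the mask whose pattern is closest to a given target. Computational treatments of this design problem go back to Cobb \cite{Cobb}; see also \cite{PM}.

Rondi and Santosa \cite{RS} gave it a variational formulation. Their functional $F_0$ compares the exposed pattern with the target, in area and in perimeter, and penalizes the perimeter of the mask. They approximate it by functionals $F_\eps$ in which the mask is a phase field and the threshold is smoothed over a width $\eta(\eps)$. Their main result \cite[Theorems~5.2 and~5.5]{RS} is the $\Gamma$-convergence of $F_\eps$ to $F_0$, with convergence of minima, on a small $L^1$ neighbourhood of a class of uniformly Lipschitz masks. It requires a nearly Gaussian point spread function and nearly coherent light. These hypotheses prevent $h$ from being a critical value of the intensity, where the perimeter of the pattern may jump.

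Rondi, Santosa and Wang \cite{RSW} later allowed general optical systems. To do so they added to the functional a term which is infinite whenever the intensity has a critical value near $h$. Chen and Liu \cite{CL} analyse a total variation model in which the smoothing of the threshold is fixed. To our knowledge, the limit of $F_\eps$ itself on the class of all masks has not been determined.

We determine it here. The limit is the relaxation $\overline F$ of $F_0$ from the \emph{stable} masks, those for which $h$ is a regular value. Thus the minimum of $F_\eps$, with no constraint or added penalty, converges to the infimum of the cost of stable binary masks. Theorems~\ref{gammateo} and~\ref{finalteo} prove this in three situations.
\begin{itemize}
\item[(a)] The pupil and the source are bounded but otherwise arbitrary, $\eta(\eps)$ is at least some power of $\eps$, and $h$ lies outside a set of Hausdorff dimension zero which does not depend on the target.
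\item[(b)] The optical system is as in (a), the smoothing is one-sided and not too narrow, and $h>0$ is arbitrary.
\item[(c)] The light is coherent, the kernel is real, $\eta(\eps)$ is arbitrary, and $h$ lies outside a countable set. Here $\overline F$ is given by an explicit formula.
\end{itemize}
In (a) and (b) the double-well potential must vanish to finite order, as the usual quartic one does. Proposition~\ref{example} shows that exceptional thresholds occur for the standard circular aperture, so they cannot be omitted from (a) or (c).

The main step is to imitate a phase field by a binary mask with many tiny holes. The holes cost almost no perimeter, and they reproduce the image, slightly dimmed, to any polynomial accuracy. Several ingredients come from elsewhere. Estimating analytic level sets by counting zeros on lines is a method used by Donnelly and Fefferman \cite{DF}, and continuity results close to Proposition~\ref{semicont} are in \cite{BBH}. Lemma~\ref{robust} rests on an elementary case of Yomdin's quantitative Sard theorem \cite{Yom}. The perforation is in the spirit of one-bit quantization \cite{DD}, and we match its moments by a degree argument modelled on that of Bondarenko, Radchenko and Viazovska \cite{BRV}. In (c) we use the classical splitting of a multiple zero under the heat flow; see for instance \cite{Pol}.

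Section~\ref{model} sets up the problem and Section~\ref{prel} collects the tools. Section~\ref{direct} studies which perimeters can be printed by masks near a given one. The convergence theorems and the example are in Section~\ref{inverse}.

\section{Description of the problem}\label{model}

\subsection{The imaging model}

We write $B_r(x)$ for the open disc of centre $x$ and radius $r$, and $B_r=B_r(0)$. We fix $R>0$ and let
$$A=\{u\in L^1(\R^2):\ 0\le u\le1,\ u=0\text{ outside }B_R\},$$
with the $L^1$ distance. Sets are identified with their characteristic functions. The Hopkins intensity of $u\in A$ is
$$I(u)(x)=\iint u(y)K(x-y)J(y-z)\overline{K(x-z)}u(z)\rmd y\rmd z .$$
We assume only that the pupil function $\hat K$ is integrable with compact support, and that $J(x)=\int\rme^{\rmi\omega\cdot x}\rmd\mu(\omega)$ for a finite positive measure $\mu$ with compact support. Since $K$ may be complex, defocus and aberrations are allowed. The kernels of \cite{RS} are covered. So is the standard model, which in suitable units reads
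\begin{equation}\label{jinc}
K(x)=\frac{J_1(|x|)}{2\pi|x|},\qquad J(x)=\frac{2J_1(\sigma|x|)}{\sigma|x|},\qquad\sigma\ge0,
\end{equation}
where $J_1$ is the Bessel function and $J\equiv1$ if $\sigma=0$. By the \emph{real coherent case} we mean that $K$ is real and $J\equiv1$, so that $I(u)=(K*u)^2$.

With $T(y,z)=\mathrm{Re}\big(K(y)J(z-y)\overline{K(z)}\big)$ we have
\begin{equation}\label{Tform}
I(u)(x)=\iint T(x-y,x-z)u(y)u(z)\rmd y\rmd z .
\end{equation}
The kernel $T$ is real and symmetric, and $\hat T\in L^1(\R^4)$ has compact support. Hence $I(u)$ extends to an entire function on $\C^2$, and it tends to zero at infinity in $\R^2$, uniformly for $u\in A$. Formula \eqref{Tform} also defines $I(v)$ for a real distribution $v$ with compact support.

For $t>0$ we set
$$\Omega_t(u)=\{I(u)>t\},\qquad Z_t(u)=\{I(u)=t\},\qquad C_t(u)=Z_t(u)\cap\{\nabla I(u)=0\},$$
all subsets of $\R^2$, and we denote by $\ell_t(u)$ the perimeter of $\Omega_t(u)$. We call $u$ \emph{$t$-stable} if $C_t(u)=\emptyset$.

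\subsection{The inverse problem and its approximation}

Let $P(E)$ be the perimeter in $\R^2$ of a set $E$, see \cite{AFP}, and let $P(u)=+\infty$ if $u$ is not a characteristic function. We fix a threshold $h>0$, a weight $b>0$ and a bounded target $\Omega_0$ of finite perimeter. The cost of $u\in A$ is
$$F_0(u)=|\Omega_h(u)\Delta\Omega_0|+|\ell_h(u)-P(\Omega_0)|+bP(u).$$

Let $1<p<\infty$ and $p'=p/(p-1)$. Let $W\ge0$ be continuous and vanish exactly at $0$ and $1$, and put $c_p^{-1}=\int_0^1W^{1/p'}$. We define
$$P_\eps(u)=\frac{c_p}{p'\eps}\int_{B_R}W(u)+\frac{c_p\eps^{p-1}}{p}\int_{B_R}|\nabla u|^p$$
if $u\in W_0^{1,p}(B_R)$, and $P_\eps(u)=+\infty$ otherwise. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$, and let $\Phi_\eta(u)=\phi((I(u)-h)/\eta)$. Given $\eta(\eps)\to0^+$, the functionals of \cite{RS} are
$$F_\eps(u)=\int_{\R^2}|\Phi_{\eta(\eps)}(u)-\chi_{\Omega_0}|+\Big|\int_{\R^2}|\nabla\Phi_{\eta(\eps)}(u)|-P(\Omega_0)\Big|+bP_\eps(u).$$
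We always take $\eta\le\min\{h,1\}$. The first two terms are continuous on $A$, so $F_\eps$ has a minimum on $A$ by the direct method. The candidate limit is
$$\overline F(u)=\inf\Big\{\liminf_nF_0(E_n):\ E_n\subset B_R\text{ is $h$-stable},\ \chi_{E_n}\to u\text{ in }L^1\Big\}.$$
It is the lower semicontinuous envelope of the functional equal to $F_0$ on $h$-stable sets and to $+\infty$ elsewhere.

\section{Mathematical preliminaries}\label{prel}

The letter $C$ denotes constants that may change from line to line and never depend on the index of a sequence.

\subsection{Phase fields}

We use the results of Modica and Mortola \cite{MM,Mod} in the form given in \cite[Section~3.1]{RS}. For $\Gamma$-convergence see \cite{DM}.

\begin{teo}\label{MMteo}
The functionals $P_\eps$ $\Gamma$-converge to $P$ on $A$. If $\eps_n\to0$, $u_n\in A$ and $P_{\eps_n}(u_n)$ is bounded, then $\{u_n\}$ is precompact in $A$.
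\end{teo}

At times we assume that, for some $c_0>0$ and $q\ge1$,
\begin{equation}\label{growth}
W(s)\ge c_0\min\{s,1-s\}^q,\qquad0\le s\le1.
\end{equation}
For the quartic potential $q=2$.

\begin{lem}\label{rounding}
Assume \eqref{growth}. If $\eps_n\to0$, $u_n\in A$ and $P_{\eps_n}(u_n)$ is bounded, there are Borel sets $G_n\subset B_R$ with
$$P(G_n)\le P_{\eps_n}(u_n)+o(1),\qquad\|u_n-\chi_{G_n}\|_{L^1}\le C\eps_n^{1/q}|\log\eps_n|.$$
\end{lem}

\begin{proof}
Young's inequality and the coarea formula give
$$P_{\eps_n}(u_n)\ge c_p\int_0^1W(s)^{1/p'}P(\{u_n>s\})\rmd s.$$
Let $d_n=1/|\log\eps_n|$. Since $c_p\int_{d_n}^{1-d_n}W^{1/p'}\to1$, the first inequality holds for $G_n=\{u_n>s_n\}$ with some $s_n\in(d_n,1-d_n)$. Moreover $|u_n-\chi_{G_n}|\le\min\{u_n,1-u_n\}/d_n$, so the second follows from \eqref{growth} and H\"older's inequality.
\end{proof}

\subsection{Polynomials}

Let $\Pi_N$ be the space of real polynomials on $\R^2$ of degree at most $N$, with $\|\psi\|=\sup_{B_R}|\psi|$. For $\psi\in\Pi_N$ and $S\subset B_R$ of positive measure, the inequalities of Markov--Kellogg \cite{Kel} and Brudnyi--Ganzburg \cite{BG} state that
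\begin{equation}\label{markov}
\sup_{B_R}|\nabla\psi|\le\frac{N^2}R\|\psi\|,\qquad\|\psi\|\le\Big(\frac{8|B_R|}{|S|}\Big)^N\sup_S|\psi|.
\end{equation}
Given $G\subset B_R$, the set $S=\{x\in G:\psi(x)^2\le2|G|^{-1}\int_G\psi^2\}$ has measure at least $|G|/2$. Hence, for $N\ge1$,
\begin{equation}\label{remez}
\int_G\psi^2\ge C^{-N}\|\psi\|^2,
\end{equation}
where $C$ depends only on $R$ and on a positive lower bound for $|G|$.

\subsection{Level sets}\label{levelsec}

We normalize the invariant measure $\mathrm dL$ on lines so that Crofton's formula reads $\Hu(Z)=\int\#(Z\cap L)\rmd L$ for rectifiable $Z$; see \cite[3.2.26]{Fed}. The lines meeting a disc of radius $s$ then have measure $\pi s$.

Let $f$ be real analytic on $\R^2$ with compact zero set $Z$. We recall the following consequence of the Weierstrass preparation theorem; see \cite{BM}. Near each of its points, with finitely many exceptions, $Z$ is an analytic arc and $f=f_0d^m$. Here $d$ is the signed distance from the arc, $f_0$ is analytic and nonvanishing, and the integer $m\ge1$ is the \emph{multiplicity}. Almost every line avoids the exceptional points and is transversal to the arcs. We call such lines \emph{generic}. On a generic line the zeros of $f$ have order $m$.

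We shall also use the parametric form of Sard's theorem \cite[Chapter~2]{GP}. If $w$ is a regular value of a smooth map $f(\theta,x)$, defined on an open subset of a product of Euclidean spaces, then $w$ is a regular value of $f(\theta,\cdot)$ for almost every $\theta$.

\section{Relationship between a mask and its exposed pattern}\label{direct}

We fix $\tilde R$ such that $I(u)(x)<h/2$ for $|x|\ge\tilde R$ and $u\in A$, and we let $\mathbb B=\{x\in\C^2:|x|\le\tilde R+1\}$. All levels in this section belong to $[h/2,2h]$.

\subsection{The perimeter of the exposed pattern}

\begin{lem}\label{zeros}
There is an integer $M$ such that, for all $u\in A$ and $t\in[h/2,2h]$, the function $I(u)-t$ has at most $M$ zeros, counted with multiplicity, on any line.
\end{lem}

\begin{proof}
Otherwise there are $u_n$, $t_n$, points $x_n\in B_{\tilde R}$ and unit vectors $e_n$ such that $s\mapsto I(u_n)(x_n+se_n)-t_n$ has at least $n$ zeros in $[-2\tilde R,2\tilde R]$. We may assume that $t_n$, $x_n$, $e_n$ converge and that $u_n\to u\in A$ weakly$^*$ in $L^\infty$. By \eqref{Tform} and Montel's theorem, these entire functions converge locally uniformly on $\C$. Their limit is negative for large real $s$, so it is not identically zero. This contradicts Hurwitz's theorem.
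\end{proof}

With $m$ the multiplicity of $I(u)-t$, we define
$$\ell_t^+(u)=\int_{Z_t(u)}m\rmd\Hu .$$
The perimeter $\ell_t(u)$ is the length of the part of $Z_t(u)$ where $m$ is odd. By Crofton's formula,
\begin{equation}\label{crofton}
\begin{aligned}
\ell_t(u)&=\int\#\{\text{sign changes of }I(u)-t\text{ on }L\}\rmd L,\\
\ell_t^+(u)&=\int\#\{\text{zeros of }I(u)-t\text{ on }L,\text{ with multiplicity}\}\rmd L.
\end{aligned}
\end{equation}
Lemma~\ref{zeros} therefore gives
\begin{equation}\label{bounds}
\begin{gathered}
\ell_t(u)\le\ell_t^+(u)\le\pi M\tilde R,\qquad\ell_t^+(u)\le\ell_t(u)+M\Hu(C_t(u)),\\
\Hu(Z_t(u)\cap B_s(x))\le\pi Ms.
\end{gathered}
\end{equation}
By the coarea formula,
\begin{equation}\label{coarea}
\int|\nabla\Phi_\eta(u)|=\int\phi'(s)\,\ell_{h+\eta s}(u)\rmd s.
\end{equation}

\begin{prop}\label{semicont}
Let $u_n\to u$ in $A$. If $t_n\to t$, then $|\Omega_{t_n}(u_n)\Delta\Omega_t(u)|\to0$ and every limit point of $\ell_{t_n}(u_n)$ lies in $[\ell_t(u),\ell_t^+(u)]$. If $\eta_n\to0^+$, then $\Phi_{\eta_n}(u_n)\to\chi_{\Omega_h(u)}$ in $L^1$ and every limit point of $\int|\nabla\Phi_{\eta_n}(u_n)|$ lies in $[\ell_h(u),\ell_h^+(u)]$.
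\end{prop}

\begin{proof}
We have $I(u_n)\to I(u)$ uniformly on $\mathbb B$, and the positive level sets of $I(u)$ have zero area. This gives both $L^1$ statements. On each line, the sign changes of $I(u)-t$ persist for large $n$, and by Hurwitz's theorem the number of zeros with multiplicity does not increase. The counts are bounded by $M$, so Fatou's lemma applies to \eqref{crofton} in both directions. Applying it again to \eqref{coarea} gives the last statement.
\end{proof}

In particular, the perimeter of the pattern is continuous at $u$ if $C_t(u)$ is finite, even though the topology may change. Next we bracket the average \eqref{coarea} between two levels which tolerate a small error in the image.

\begin{lem}\label{robust}
For $u\in A$ and $0<\eta\le\min\{h,1\}$ there are $c^-,c^+\in h+\eta\supp\phi'$ with the following property. If $u'\in A$, $t\in[h/2,2h]$ and, for one choice of sign,
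$$\|(c^\pm/t)I(u')-I(u)\|_{C^1(\overline B_{\tilde R})}\le\eta^3,$$
then, with the same sign and a constant $C$ independent of $u$, $u'$, $t$ and $\eta$,
$$\pm\Big(\ell_t(u')-\int|\nabla\Phi_\eta(u)|\Big)\ge-C\sqrt\eta .$$
\end{lem}

\begin{proof}
Let $f=I(u)$ and $\delta=\eta^3$. Call a pair $(L,c)$ \emph{bad} if at some point of $L\cap\overline B_{\tilde R}$ we have $|f-c|\le\delta$ and $|\partial_Lf|\le\delta$, where $\partial_L$ is the derivative along $L$. Divide $L\cap\overline B_{\tilde R}$ into at most $C/\sqrt\delta$ intervals of length at most $\sqrt\delta$. The second derivatives of $f$ are bounded uniformly in $u$. Hence $f$ oscillates by at most $C\delta$ on any of these intervals containing a point where $|\partial_Lf|\le\delta$. For each $L$, the bad levels thus have measure at most $C\sqrt\delta$. Let $e(c)$ be $M$ times the measure of $\{L:(L,c)\text{ is bad}\}$. Then $\int e(c)\rmd c\le C\sqrt\delta$.

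Suppose that $g=(c/t)I(u')$ is within $\delta$ of $f$ in $C^1$ and that $(L,c)$ is not bad. For $0\le s\le1$, the function $(1-s)f+sg-c$ has only simple zeros on $L\cap\overline B_{\tilde R}$ and is negative at the endpoints. Its number of zeros is therefore independent of $s$. By \eqref{crofton}, $|\ell_t(u')-\ell_c(u)|\le e(c)$.

Finally, by \eqref{coarea}, the mean of $\ell_c(u)\mp e(c)$ for the probability measure $\eta^{-1}\phi'((c-h)/\eta)\rmd c$ is within $C\sqrt\delta/\eta=C\sqrt\eta$ of $\int|\nabla\Phi_\eta(u)|$. We choose $c^+$ where $\ell_c(u)-e(c)$ is at least its mean, and $c^-$ where $\ell_c(u)+e(c)$ is at most its mean.
\end{proof}

\subsection{Perforated masks}

For the rest of this section we fix Borel sets $E,G_n\subset B_R$ and numbers $\tau_n$ such that
\begin{equation}\label{data}
|E|>0,\qquad|G_n\Delta E|\to0,\qquad\sup_nP(G_n)<\infty,\qquad\tau_n\to0^+ .
\end{equation}
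We also fix a constant $a\ge1$. We take $n$ large and often omit it from the notation.

Let $\rho=\tau^{1/4}$ and define $r$ by $\pi r^2=2a\tau\rho^2$, so that $r/\rho\to0$. For $\zeta\in[0,\rho)^2$ let
$$Y=(\zeta+\rho\mathbb Z^2)\cap G\cap B_{R-\rho},$$
and let $Q_y$ be the lattice square of side $\rho$ centred at $y$. We choose $\zeta$ so that
\begin{equation}\label{lattice}
\sum_{y\in Y}|B_r(y)\setminus G|\le C\tau\rho,\qquad\Big\|\chi_G-\sum_{y\in Y}\chi_{Q_y}\Big\|_{L^1}\le C\rho.
\end{equation}
This is possible because $\|\chi_G(\cdot+w)-\chi_G\|_{L^1}\le|w|P(G)$. Indeed, this inequality bounds the averages over $\zeta$ of the two left-hand sides by $\pi r^3\rho^{-2}P(G)$ and $\rho P(G)+2\pi R\rho$, respectively.

Let $\Theta_n=(0,\pi r^2)^Y$. For $\theta\in\Theta_n$, let $D_y$ be the disc of centre $y$ and area $\theta_y$, and set
$$E_n(\theta)=\Big(G\cup\bigcup_{y\in Y}B_r(y)\Big)\setminus\bigcup_{y\in Y}D_y .$$
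Since $\#Y\le C\rho^{-2}$, for every $\theta\in\Theta_n$ we have
\begin{equation}\label{cost}
|E_n(\theta)\Delta G_n|\le C\tau_n,\qquad P(E_n(\theta))\le P(G_n)+C\tau_n^{1/4}.
\end{equation}

\begin{lem}\label{halftone}
Let $0<\gamma\le1/4$ and let $k_0\ge0$ be an integer. Let $\lambda_n\in[\tau_n/a,a\tau_n]$, and let $v_n$ be real distributions such that
$$|\langle v_n-\chi_{G_n},\psi\rangle|\le C\tau_n^{1+\gamma}\|\psi\|_{C^{k_0}(\overline B_R)}$$
for all smooth $\psi$. Then, for every $k>0$, the open set
$$\Big\{\theta\in\Theta_n:\ \sup_{\mathbb B}\big|(1-\lambda_n)^{-2}I(E_n(\theta))-I(v_n)\big|<\tau_n^k\Big\}$$
is nonempty for large $n$.
\end{lem}

\begin{proof}
Let $N=\lceil|\log\tau|/\sqrt{\log|\log\tau|}\,\rceil$. Then $C^N=\tau^{-o(1)}$ for each fixed $C$, whereas $(N-k_0)!$ grows faster than any power of $1/\tau$.

For $g\in\Pi_N$ with $\|g\|\le1/2$, define $\theta(g)\in\Theta_n$ and $w_g$ by
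$$\theta_y(g)=\lambda\rho^2(1+g(y)),\qquad w_g=(1-\lambda)v-\chi_{E_n(\theta(g))}.$$
For $\psi\in\Pi_N$ we have
$$\langle w_g,\psi\rangle=(1-\lambda)\langle v-\chi_G,\psi\rangle-\lambda\int_G\psi-\sum_y\int_{B_r(y)\setminus G}\psi+\sum_y\int_{D_y}\psi .$$
By \eqref{markov}, the last sum differs from $\lambda\rho^2\sum_y(1+g(y))\psi(y)$ by at most $C\tau rN^2\|\psi\|$. By \eqref{markov} and \eqref{lattice}, this Riemann sum differs from $\lambda\int_G(1+g)\psi$ by at most $C\tau\rho N^2\|\psi\|$. Using also the hypothesis on $v$ and the first bound in \eqref{lattice}, we obtain
$$\Big|\langle w_g,\psi\rangle-\lambda\int_Gg\psi\Big|\le C\tau^{1+\gamma}N^{2k_0+2}\|\psi\|.$$
In view of \eqref{remez}, for large $n$ we have $\langle w_g,g\rangle>0$ whenever $\|g\|=1/2$. Identify $\Pi_N$ with its dual by a scalar product. The continuous map $g\mapsto w_g|_{\Pi_N}$ is then joined to the identity by a linear homotopy with no zeros on $\{\|g\|=1/2\}$. It has degree one, so some $w=w_g$ annihilates $\Pi_N$. Let $\theta=\theta(g)$.

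For $x\in\mathbb B$, the symmetry of $T$ gives
$$(1-\lambda)^2I(v)(x)-I(E_n(\theta))(x)=\langle w,\psi_x\rangle,$$
where $\psi_x(y)=\langle(1-\lambda)v+\chi_{E_n(\theta)},T(x-y,x-\cdot)\rangle$. Since $\hat T$ has compact support, $|\partial^\alpha\psi_x|\le C^{|\alpha|+1}$ on $\R^2$ for every multi-index $\alpha$. Subtracting from $\psi_x$ its Taylor polynomial of degree $N$ at the origin, we get $|\langle w,\psi_x\rangle|\le C^N/(N-k_0)!=o(\tau^k)$.
\end{proof}

\subsection{Intermediate perimeters}

The perimeter of the pattern need not be continuous in $\theta$. We show that its large jumps can be avoided by moving along a generic segment. Let
$$\Psi_E(x,y)=2\int_ET(x-y,x-z)\rmd z,$$
and note that
\begin{equation}\label{euler}
\int_E\Psi_E(x,y)\rmd y=2h\qquad\text{for }x\in Z_h(E).
\end{equation}
A function of $(y,z)$ has \emph{finite rank} if it is a finite sum of products $f(y)g(z)$.

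\begin{lem}\label{rank}
Let $X\subset Z_h(E)$ be uncountable, and suppose that $\Psi_E(x,\cdot)$ is the same function for all $x\in X$. Then there are $x,x'\in X$ such that $T(x-y,x-z)-T(x'-y,x'-z)$ has infinite rank.
\end{lem}

\begin{proof}
Call the common function $\psi$. It is nonzero by \eqref{euler}, and $\hat\psi\in L^1$. A nontrivial exponential sum vanishes only on a null set, so the functions $\psi(x-\cdot)$, $x\in X$, are linearly independent. Since $\psi(x-y)=2\int_ET(y,x-z)\rmd z$, the kernel $T$ has infinite rank, and so does $\hat T$.

Choose $x_0,x_1,x_2\in X$ such that $x_1-x_0$ and $x_2-x_0$ are linearly independent over $\mathbb Q$. The functions $e_l(\xi)=\rme^{\rmi(x_l-x_0)\cdot\xi}$, $l=1,2$, are algebraically independent. Measurable functions of $\xi$, modulo null sets, form a vector space over the field $\C(e_1,e_2)$. A prime will denote the same function of a second variable $\xi'$.

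If the conclusion fails, then $(1-e_le_l')\hat T(\xi,\xi')$ has finite rank for $l=1,2$. Choose a basis $f_1,\dots,f_d$ over $\C(e_1,e_2)$ for the span of all the factors that occur. After dividing the basis by a common denominator, we can write
$$(1-e_le_l')\hat T=\sum_{i,j}P^l_{ij}f_if_j',\qquad P^l_{ij}\in\C[e_1,e_2,e_1',e_2'].$$
The products $f_if_j'$ are linearly independent over this polynomial ring. To see this, fix $\xi'$ in a linear relation, use the independence of the $f_i$, and then use that of the $f_j'$. It follows that $(1-e_2e_2')P^1_{ij}=(1-e_1e_1')P^2_{ij}$. By unique factorization, $1-e_1e_1'$ divides every $P^1_{ij}$. Hence $\hat T$ has finite rank, a contradiction.
\end{proof}

\begin{lem}\label{ivt}
Let $t_n\to h$, $\omega_n\to0^+$ and $\ell\ge0$, and write $\ell_n(\theta)=\ell_{t_n}(E_n(\theta))$. Suppose that $\ell_n\le\ell+\omega_n$ on a nonempty open set $U_n^-\subset\Theta_n$, and $\ell_n\ge\ell-\omega_n$ on a nonempty open set $U_n^+\subset\Theta_n$. Then for large $n$ there are $\theta_n\in\Theta_n$ such that $E_n(\theta_n)$ is $t_n$-stable and $\ell_n(\theta_n)\to\ell$.
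\end{lem}

\begin{proof}
The function $f_n(\theta,x)=I(E_n(\theta))(x)$ is smooth. Its derivative in $\theta_y$ is minus the mean of $\Psi_{E_n(\theta)}(x,\cdot)$ over $\partial D_y$. For $y\ne z$, its mixed derivative in $\theta_y,\theta_z$ is the mean of $2T(x-\cdot,x-\cdot)$ over $\partial D_y\times\partial D_z$.

Let $S$ be the support of the measure $\chi_E\rmd y$. By \eqref{lattice}, any distinct $y,z\in S$ are limits of points $y_n,z_n\in Y_n$. For arbitrary $\theta_n\in\Theta_n$ and $x_n\to x$ we then have
\begin{equation}\label{derivs}
\frac{\partial f_n}{\partial\theta_{y_n}}(\theta_n,x_n)\to-\Psi_E(x,y),\qquad
\frac{\partial^2f_n}{\partial\theta_{y_n}\partial\theta_{z_n}}(\theta_n,x_n)\to2T(x-y,x-z).
\end{equation}

\emph{Step 1: stable masks are dense.} If $f_n(\theta_n,x_n)=t_n$, then a subsequence of $x_n$ converges to some $x\in Z_h(E)$. By \eqref{euler}, $\Psi_E(x,\cdot)$ does not vanish identically on $S$. Thus \eqref{derivs} shows that, for large $n$, $\nabla_\theta f_n\ne0$ wherever $f_n=t_n$. By Sard's theorem, $E_n(\theta)$ is $t_n$-stable for almost every $\theta$.

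\emph{Step 2: the location of large jumps.} Let $\Sigma_n^1$ be the set of $\theta$ for which $\nabla_\theta f_n(\theta,x)$ and $\nabla_\theta f_n(\theta,x')$ are linearly independent for some $x,x'\in C_{t_n}(E_n(\theta))$. Let $\Sigma_n^2$ be the set of $\theta$ at which, for some $x,x'\in\R^2$ and $c\in\R$, the function $f_n(\cdot,x)-cf_n(\cdot,x')$ has zero gradient and a Hessian of rank at least $7$. With $\Sigma_n=\Sigma_n^1\cup\Sigma_n^2$, we claim that
$$\delta_n:=M\sup_{\theta\in\Theta_n\setminus\Sigma_n}\Hu\big(C_{t_n}(E_n(\theta))\big)\to0.$$

Otherwise, along a subsequence, there are $\theta_n\notin\Sigma_n$ such that the sets $X_n=C_{t_n}(E_n(\theta_n))$ have length at least $\delta>0$ and converge in the Hausdorff distance to a compact set $X\subset Z_h(E)$. If $X$ were countable, it could be covered by finitely many open discs whose radii have sum less than $\delta/(\pi M)$. These would cover $X_n$ for large $n$, contrary to \eqref{bounds}. So $X$ is uncountable.

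Given $x,x'\in X$, take $x_n,x_n'\in X_n$ converging to them. By Step~1 and since $\theta_n\notin\Sigma_n^1$, there are numbers $c_n$ with
$$\nabla_\theta f_n(\theta_n,x_n)=c_n\nabla_\theta f_n(\theta_n,x_n').$$
By \eqref{derivs} and \eqref{euler}, $c_n$ converges to some $c$ with $\Psi_E(x,\cdot)=c\Psi_E(x',\cdot)$ on $S$. Integration over $E$ gives $c=1$. Since $|S|>0$, the equality extends to $\R^2$ by analyticity.

We may therefore choose $x,x'$ as in Lemma~\ref{rank}. The determinant
$$\det\big[T(x-y_i,x-z_j)-T(x'-y_i,x'-z_j)\big]_{i,j=1}^7$$
is analytic and not identically zero. Hence it is nonzero at some fourteen distinct points $y_i,z_j$ of $S$. By \eqref{derivs}, the Hessian of $f_n(\cdot,x_n)-c_nf_n(\cdot,x_n')$ at $\theta_n$ has rank at least $7$ for large $n$. Thus $\theta_n\in\Sigma_n^2$, and this contradiction proves the claim.

\emph{Step 3: generic segments avoid $\Sigma_n$.} Fix $n$ and a vector $d$. We show that, for almost every $\theta$, no point $\theta+sd$ belongs to $\Sigma_n$. The map
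$$(\theta,s,x,x')\mapsto\big(f_n(\theta+sd,x),f_n(\theta+sd,x')\big)$$
is a submersion on the open set where the two $\theta$-gradients are independent. For almost every $\theta$, the point $(t_n,t_n)$ is a regular value of the resulting map of $(s,x,x')$. If $x$ and $x'$ are both critical points of the intensity, that map has rank at most one. This excludes $\Sigma_n^1$.

Next, select seven components of $\nabla_\theta f_n(\theta+sd,x)-c\nabla_\theta f_n(\theta+sd,x')$, and restrict to the open set where their $\theta$-gradients are independent. For almost every $\theta$, zero is a regular value of the resulting map from the six variables $(s,x,x',c)$ to $\R^7$, so it is not attained. There are finitely many selections, and this excludes $\Sigma_n^2$.

\emph{Step 4: conclusion.} Since $\Theta_n$ is convex, Step~3 provides a segment in $\Theta_n\setminus\Sigma_n$ from $U_n^-$ to $U_n^+$. By Proposition~\ref{semicont} and \eqref{bounds}, at each of its points $\theta^*$,
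\begin{equation}\label{jump}
\ell_n(\theta^*)\le\liminf_{\theta\to\theta^*}\ell_n(\theta)\le\limsup_{\theta\to\theta^*}\ell_n(\theta)\le\ell_n(\theta^*)+\delta_n .
\end{equation}
Let $\theta^*$ be the last point of the segment where $\ell_n\le\ell+\omega_n$. Either it is the endpoint in $U_n^+$, or \eqref{jump} gives $\ell_n(\theta^*)\ge\ell+\omega_n-\delta_n$. In both cases $|\ell_n(\theta^*)-\ell|\le\omega_n+\delta_n$. By Step~1 and \eqref{jump}, some nearby $\theta_n$ gives a $t_n$-stable mask with $|\ell_n(\theta_n)-\ell|\le\omega_n+2\delta_n+1/n$.
\end{proof}

We can now prove the result on which the convergence theorem rests.

\begin{teo}\label{realize}
Assume \eqref{data}, let $t_n\to h$, and suppose that one of the following holds.
\begin{itemize}
\item[\rm(i)] There are $u_n\in A$, $\eta_n\to0^+$ and positive constants $\gamma,k,C$ such that
$$\|u_n-\chi_{G_n}\|_{L^1}\le\tau_n^{1+\gamma},\qquad\eta_n\ge\tau_n^k,\qquad\int|\nabla\Phi_{\eta_n}(u_n)|\to\ell,$$
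and $\tau_n/C\le c-t_n\le C\tau_n$ for all $c\in h+\eta_n\supp\phi'$.
\item[\rm(ii)] We are in the real coherent case, $G_n=E$, $t_n=h-\tau_n$, and $\ell_h(E)\le\ell\le\ell_h^+(E)$.
\end{itemize}
Then for large $n$ there are $t_n$-stable sets $E_n\subset B_R$ such that
$$|E_n\Delta E|\to0,\qquad P(E_n)\le P(G_n)+o(1),\qquad\ell_{t_n}(E_n)\to\ell.$$
\end{teo}

\begin{proof}
By \eqref{cost}, it is enough to find sets $U_n^\pm$ as in Lemma~\ref{ivt}.

In case (i) we may assume $\gamma\le1/4$. Let $c_n^\pm$ be given by Lemma~\ref{robust} for $u_n$ and $\eta_n$, and let $\lambda_n^\pm=1-(t_n/c_n^\pm)^{1/2}$. These numbers lie in $[\tau_n/a,a\tau_n]$ for a suitable $a$. Let $U_n^\pm$ be the sets of Lemma~\ref{halftone} for $v_n=u_n$, $\lambda_n^\pm$ and the exponent $3k+1$. By Cauchy's estimates, for large $n$ every mask $E_n(\theta)$ with $\theta\in U_n^\pm$ satisfies the hypothesis of Lemma~\ref{robust} with $t=t_n$. That lemma gives the required inequalities.

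In case (ii) we use truncations of the backward and forward heat flows,
$$v_n^\pm=\sum_{j=0}^M\frac{(\mp\tau_n^2\Delta)^j}{j!}\chi_E .$$
They satisfy the hypothesis of Lemma~\ref{halftone} with $k_0=2M$. Let $U_n^\pm$ be the sets of that lemma for $\lambda_n=1-(t_n/h)^{1/2}$ and the exponent $M+1$. Take arbitrary $\theta_n\in U_n^\pm$ and let $g_n=(h/t_n)I(E_n(\theta_n))$, so that
\begin{equation}\label{gn}
|g_n-(K*v_n^\pm)^2|<\tau_n^{M+1}\quad\text{on }\mathbb B.
\end{equation}

Let $V=K*\chi_E$, and let $L$ be a generic line for $V^2-h$, with direction $e$. Let $x_0\in L\cap Z_h(E)$ have multiplicity $m\le M$, and let $\nu$ be a unit normal to $Z_h(E)$ at $x_0$. Since $V(x_0)\ne0$, the Taylor series of $V(x_0+x)-V(x_0)$ begins with $a_0(x\cdot\nu)^m$, where $a_0\ne0$. Thus $\tau_n^{-m}(V(x_0+\tau_nx)-V(x_0))$ converges to $a_0(x\cdot\nu)^m$ locally uniformly on $\C^2$, with all derivatives. By \eqref{gn}, locally uniformly in $s\in\C$,
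$$\tau_n^{-m}\big(g_n(x_0+\tau_nse)-h\big)\to2a_0V(x_0)H_m^\pm(s\,e\cdot\nu),\qquad H_m^\pm(s)=\rme^{\mp\partial_s^2}s^m .$$
In terms of the Hermite polynomial $H_m$, we have $H_m^+(s)=H_m(s/2)$ and $H_m^-(s)=\rmi^{-m}H_m(\rmi s/2)$. Both have $m$ simple zeros. Those of $H_m^+$ are all real, while $H_m^-$ has one real zero if $m$ is odd and none if $m$ is even.

Since $g_n\to V^2$ on $\mathbb B$, for large $n$ the function $g_n-h$ has exactly $m$ zeros on the complexified line in a small fixed neighbourhood of each $x_0$, and no other zeros on $L$. By Hurwitz's theorem these $m$ zeros are simple and, after rescaling, converge to those of $H_m^\pm$. Nonreal zeros come in conjugate pairs, so each is eventually real exactly when its limit is real.

The number of sign changes of $g_n-h$ on $L$ is therefore eventually the sum of the multiplicities for the upper sign, and the number of odd multiplicities for the lower sign. By \eqref{crofton} and dominated convergence, $\ell_{t_n}(E_n(\theta_n))$ tends to $\ell_h^+(E)$ and to $\ell_h(E)$, respectively. As $\theta_n$ was arbitrary, the convergence is uniform on $U_n^\pm$.
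\end{proof}

\section{Analysis of the inverse problem}\label{inverse}

Let $F'$ and $F''$ be the lower and upper $\Gamma$-limits of $F_\eps$ on $A$, and define
\begin{equation}\label{explicit}
F_*(u)=|\Omega_h(u)\Delta\Omega_0|+\dist\big(P(\Omega_0),[\ell_h(u),\ell_h^+(u)]\big)+bP(u).
\end{equation}
We begin with what holds for all choices of $h$, $W$, $\phi$ and $\eta(\eps)$.

\begin{prop}\label{sandwich}
We have $F_*\le F'\le F''\le\overline F$ on $A$. If $C_h(u)$ is finite, then $F'(u)=F''(u)=F_0(u)$.
\end{prop}

\begin{proof}
Theorem~\ref{MMteo} and Proposition~\ref{semicont} give $F_*\le F'$. If $C_h(u)$ is finite, then $\ell_h^+(u)=\ell_h(u)$, so $F_*(u)=F_0(u)$. In that case Proposition~\ref{semicont}, applied to a recovery sequence for $P(u)$, gives $F''(u)\le F_0(u)$. This holds in particular on stable sets. Since $F''$ is lower semicontinuous, $F''\le\overline F$.
\end{proof}

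The masks admitted in \cite{RS} and \cite{RSW} are all $h$-stable, so this proposition already determines the limit at each of them. For the remaining masks we use Theorem~\ref{realize}. In general it works at levels slightly below $h$, and we must discard the thresholds at which this makes a difference.

Fix a countable base $\mathcal O$ for the topology of $A\times\R\times\R$. For $O\in\mathcal O$, let $\mathcal T_O$ be the set of $t>0$ such that
$$(\chi_E,\kappa,\ell_t(E))\in O\quad\text{for some $t$-stable set $E\subset B_R$ and some }\kappa\ge P(E).$$
For integers $k\ge2$ and $j\ge1$, let
$$\mathcal Z(O,k,j)=\{t>0:\ t\notin\mathcal T_O,\ [t-2^{-j},t-2^{-kj}]\subset\mathcal T_O\}.$$
The exceptional sets are
\begin{align*}
\mathcal N&=\bigcup_{O\in\mathcal O}\ \bigcap_{k\ge2}\ \limsup_{j\to\infty}\mathcal Z(O,k,j),\\
\mathcal N_0&=\bigcup_{O\in\mathcal O}\{t>0:\ t\notin\mathcal T_O,\ (t-\delta,t)\subset\mathcal T_O\text{ for some }\delta>0\}.
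\end{align*}
They depend on $K$, $J$ and $R$, but not on $\Omega_0$, $b$, $p$, $W$, $\phi$ or $\eta$.

\begin{lem}\label{small}
The set $\mathcal N$ has Hausdorff dimension zero, and $\mathcal N_0$ is at most countable.
\end{lem}

\begin{proof}
Two points of $\mathcal Z(O,k,j)$ at distance at most $2^{-j}$ are at distance less than $2^{-kj}$. Its intersection with a bounded interval is thus covered by $C2^j$ intervals of length $2^{-kj}$. Since $\sum_j2^{j-kjs}<\infty$ for $s>1/k$, the upper limit in $j$ has dimension at most $1/k$. This proves the first statement. For fixed $O$, the intervals $(t-\delta,t)$ belonging to different points $t$ in the definition of $\mathcal N_0$ are disjoint, which proves the second.
\end{proof}

\begin{teo}\label{gammateo}
Assume one of the following.
\begin{itemize}
\item[\rm(a)] Condition \eqref{growth} holds, $\eta(\eps)\ge\eps^\beta$ for some $\beta>0$ and all small $\eps$, and $h\notin\mathcal N$.
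\item[\rm(b)] Condition \eqref{growth} holds, $\eta(\eps)\ge\eps^\beta$ for some $0<\beta<1/q$ and all small $\eps$, and $\phi$ vanishes near $0$. The threshold $h>0$ is arbitrary.
\item[\rm(c)] We are in the real coherent case and $h\notin\mathcal N_0$.
\end{itemize}
Then $F_\eps$ $\Gamma$-converges to $\overline F$ on the whole of $A$. In case {\rm(c)}, $\overline F$ equals the functional $F_*$ of \eqref{explicit}, and it is the lower semicontinuous envelope of $F_0$ on $A$.
\end{teo}

\begin{proof}
By Proposition~\ref{sandwich}, we need $\overline F\le F'$ in cases (a) and (b), and $\overline F\le F_*$ in case (c). This is clear where $P=+\infty$, and at the empty mask, which is stable. So let $E$ have finite perimeter and positive measure. We shall use the following consequence of the definitions and of Proposition~\ref{semicont}: if $h\in\mathcal T_O$ for every $O\in\mathcal O$ containing $(\chi_E,\kappa,\ell)$, then
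\begin{equation}\label{goal}
\overline F(E)\le|\Omega_h(E)\Delta\Omega_0|+|\ell-P(\Omega_0)|+b\kappa .
\end{equation}

For (a) and (b), let $\eps_n\to0$ and $u_n\to\chi_E$ be such that $F_{\eps_n}(u_n)$ has a finite limit, and put $\eta_n=\eta(\eps_n)$. Along a subsequence,
$$P_{\eps_n}(u_n)\to\kappa,\qquad\int|\nabla\Phi_{\eta_n}(u_n)|\to\ell .$$
The limit of $F_{\eps_n}(u_n)$ is then the right-hand side of \eqref{goal}. Let $G_n$ be given by Lemma~\ref{rounding}, and let $O\in\mathcal O$ contain $(\chi_E,\kappa,\ell)$. We must show that $h\in\mathcal T_O$. Whenever Theorem~\ref{realize} applies at levels $t_n$, the sets it provides satisfy
$$\big(\chi_{E_n},\max\{\kappa,P(E_n)\},\ell_{t_n}(E_n)\big)\to(\chi_E,\kappa,\ell),$$
so that $t_n\in\mathcal T_O$ for large $n$.

In case (b), $\supp\phi'$ is a compact subset of $(0,1/2]$. Theorem~\ref{realize}(i) applies with $t_n=h$, $\tau_n=\eta_n$ and any $\gamma>0$ such that $\beta(1+\gamma)<1/q$. Hence $h\in\mathcal T_O$.

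In case (a), fix $k\ge2$. Let $s_n=\max\{\eta_n,\eps_n^{1/(3q)}\}$, and let $j_n$ be the largest integer with $2^{-kj_n}\ge s_n$, so that $j_n\to\infty$. We claim that
\begin{equation}\label{gap}
[h-2^{-j_n},h-2^{-kj_n}]\subset\mathcal T_O\quad\text{for large }n.
\end{equation}
If not, along a subsequence there are $t_n=h-\tau_n\notin\mathcal T_O$ with $s_n\le\tau_n\le2s_n^{1/k}$. Put $\beta'=\max\{1,3q\beta\}$. For large $n$ we have
$$\|u_n-\chi_{G_n}\|_{L^1}\le\tau_n^2,\qquad\eta_n\ge s_n^{\beta'}\ge\tau_n^{2k\beta'},$$
and $\tau_n/2\le c-t_n\le3\tau_n/2$ whenever $|c-h|\le\eta_n/2$. Theorem~\ref{realize}(i) then gives $t_n\in\mathcal T_O$, a contradiction. So \eqref{gap} holds for every $k$. If $h$ were not in $\mathcal T_O$, it would therefore belong to $\mathcal N$.

In case (c), let $\ell$ be the point of $[\ell_h(E),\ell_h^+(E)]$ nearest to $P(\Omega_0)$, let $\kappa=P(E)$, and let $O\in\mathcal O$ contain $(\chi_E,\kappa,\ell)$. By Theorem~\ref{realize}(ii), every sequence $t_n<h$ converging to $h$ eventually lies in $\mathcal T_O$. Thus $\mathcal T_O$ contains an interval $(h-\delta,h)$. Since $h\notin\mathcal N_0$, it also contains $h$, and \eqref{goal} gives $\overline F\le F_*$.

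Finally, in case (c) the functional $\overline F=F_*$ is lower semicontinuous and at most $F_0$. By its definition it is at least the lower semicontinuous envelope of $F_0$, so the two coincide.
\end{proof}

\begin{teo}\label{finalteo}
In each of the three cases of Theorem~\ref{gammateo},
$$\lim_{\eps\to0^+}\min_AF_\eps=\min_A\overline F=\inf\{F_0(E):\ E\subset B_R\text{ is $h$-stable}\}.$$
In case {\rm(c)} this value is also $\inf_AF_0$. If $\eps_n\to0^+$ and $F_{\eps_n}(u_n)-\min_AF_{\eps_n}\to0$, then a subsequence of $u_n$ converges in $L^1$ to a set $E$ minimizing $\overline F$. If moreover $C_h(E)$ is finite, then $F_0(E)=\min_A\overline F$.
\end{teo}

\begin{proof}
We have $\min_AF_\eps\le F_\eps(0)=|\Omega_0|+P(\Omega_0)$. Hence sequences of almost minimizers are precompact by Theorem~\ref{MMteo}. Convergence of minima and of minimizers follows from Theorem~\ref{gammateo} and \cite[Chapter~7]{DM}. A functional and its lower semicontinuous envelope have the same infimum, which identifies the limit value. The last statement follows from Proposition~\ref{sandwich}.
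\end{proof}

We end by showing that the restrictions on $h$ in (a) and (c), and the restriction on $\phi$ in (b), cannot simply be dropped.

\begin{prop}\label{example}
Consider the model \eqref{jinc}, with any $\sigma\ge0$. Suppose that $\phi(0)>0$ and $\eps/\eta(\eps)\to0$. If $R$ is small enough, there are $h>0$ and a smooth target $\Omega_0$ such that
$$\limsup_{\eps\to0^+}\min_AF_\eps<\inf_AF_0 .$$
\end{prop}

\begin{proof}
Write $K(x)=k(|x|)$, and let $j_1<j_2<\cdots$ be the positive zeros of $k$. Let $H$ be the maximum of $k^2$ on $[j_1,j_2]$. Since $k''+3k'/r+k=0$, the function $k^2+(k')^2$ is strictly decreasing. We can therefore choose $r_0<j_1<r_1<r_2<j_2$ such that the supremum of $k^2$ on $[r_0,r_1]\cup[r_2,\infty)$ is less than $H$. The function $K$ is positive on $\overline B_{r_0}$ and negative on the closure of the annulus $U=\{r_1<|x|<r_2\}$. The product formula $K(x)=K(0)\prod_i(1-|x|^2/j_i^2)$ shows that $\log K$ has a negative definite Hessian on $\overline B_{r_0}$.

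As $R\to0$, we have $I(u)/(\int u)^2\to K^2$ in $C^2(\R^2)$, uniformly for $u\in A\setminus\{0\}$. Set $h=\max_{\overline U}I(B_R)$, so that $h/|B_R|^2\to H$. For small $R$, every $u\in A\setminus\{0\}$ has three properties:
\begin{itemize}
\item $I(u)<h$ outside $B_{r_0}\cup U$;
\item $I(u)\le I(B_R)$ on $\overline B_{r_0}\cup\overline U$, since there the kernel in \eqref{Tform} is positive for $y,z\in B_R$;
\item $\log I(u)$ is concave on $B_{r_0}$.
\end{itemize}
Hence every pattern $\Omega_h(u)$ is a convex subset of the convex set $\Omega_*=\Omega_h(B_R)\Subset B_{r_0}$, and $\ell_h(u)\le P(\Omega_*)$. Choose a smooth $\Omega_0\supset B_{\tilde R}$ with $P(\Omega_0)\ge\pi M\tilde R$. Then
$$\inf_AF_0\ge\Lambda:=|\Omega_0|-|\Omega_*|+P(\Omega_0)-P(\Omega_*).$$

Now let $u_\eps(y)=\min\{1,(R-|y|)_+/\eps\}$. We have $P_\eps(u_\eps)\le C_1R$, where $C_1$ depends only on $W$ and $p$, and $|I(u_\eps)-I(B_R)|\le C\eps=o(\eta(\eps))$. The radial function $I(B_R)$ equals $h$ on a circle in $U$. Thus $\Phi_{\eta(\eps)}(u_\eps)$ tends to $\phi(0)$ on that circle, while it vanishes on $\partial U$ for small $\eps$. Integrating along rays in $U$, and using lower semicontinuity in $B_{r_0}$, we find
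$$\liminf_{\eps\to0^+}\int|\nabla\Phi_{\eta(\eps)}(u_\eps)|\ge P(\Omega_*)+4\pi r_1\phi(0).$$
By \eqref{bounds} and \eqref{coarea}, these integrals do not exceed $P(\Omega_0)$. Consequently
$$\limsup_{\eps\to0^+}F_\eps(u_\eps)\le\Lambda-4\pi r_1\phi(0)+bC_1R,$$
which is less than $\Lambda$ for small $R$.
\end{proof}

\begin{oss}
Relaxation is needed even at thresholds that are not exceptional. Take $\sigma=0$ and any $R$. As $s$ runs through small positive values, the levels $h=\max_{\overline U}I(B_s)$ fill an interval, so we may choose one outside $\mathcal N_0$. The level set of $I(B_s)$ then contains a circle of critical points, and $\ell_h^+(B_s)>\ell_h(B_s)$. For any target with $P(\Omega_0)>\ell_h(B_s)$, the $\Gamma$-limit at $B_s$ is strictly smaller than $F_0(B_s)$.
\end{oss}

\section{Discussion}

Outside a very small set of thresholds, the phase-field scheme of \cite{RS} is consistent on the class of all masks: its minimum value tends to the infimum of the cost of stable binary masks. At an exceptional threshold, the smoothed model may take credit for a diffraction ring that no mask can print. Placing the whole transition of $\phi$ above the threshold, with a width as in case (b), prevents this.

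Our arguments use the boundedness of the pupil and of the source, so they do not cover all the $C^{1,\alpha}$ kernels allowed for the penalized functional of \cite{RSW}. Outside the real coherent case, two questions remain open. We do not know whether the lower bound on $\eta(\eps)$ in case (a) is needed, nor whether formula \eqref{explicit} gives the limit at masks whose intensity has a curve of critical points at level $h$.

\end{document}
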